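\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\DeclareMathOperator{\sr}{sr}

\title{Random contractions and the structure of slice rank decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an order-$d$ tensor with slice rank $k$ over a field with $q$ elements. Karam proved that, up to explicit transformations, its number of decompositions with length $k$ is bounded in terms of $d,k,q$. We give a short proof, using neither sunflowers nor an induction on the rank: $k$ random contractions of the tensor recover the subspaces of any given minimal-length decomposition with probability bounded below. This lowers the bound on the number of choices of one-variable functions from $d^kq^{2dk^2}$ to $q^{k^2+O_d(k)}$, where the term $k^2$ is optimal. We also prove Karam's sunflower theorem in a few lines, and confirm his conjecture that over any field all these one-variable functions lie in subspaces of bounded dimension.
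\end{abstract}

\tableofcontents

\section{Introduction}

We write $[n]$ for $\{1,\dots,n\}$ and $\F$ for a field. An order-$d$ tensor is a function $T:[n_1]\times\dots\times[n_d]\to\F$, and none of our bounds depends on $n_1,\dots,n_d$. We identify functions $[n]\to\F$ with vectors of $\F^n$, and write $\overline{x_j}$ for $(x_l)_{l\ne j}$.

Suppose that a matrix $M$ with rank $k$ is written as $\sum_{i=1}^k f_i(x)g_i(y)$. Then $f_1,\dots,f_k$ span the column space of $M$. Over a finite field, this space can be found without knowing any decomposition: for random vectors $u_1,\dots,u_k$, the vectors $Mu_1,\dots,Mu_k$ span it with probability bounded away from zero. Our aim is to show that the same experiment accounts for the structure of slice rank decompositions.

\begin{definition}
A \emph{slice rank decomposition} of an order-$d$ tensor $T$ is an expression
\begin{equation}\label{decomposition}
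T(x_1,\dots,x_d)=\sum_{j=1}^d\sum_{i=1}^{r_j}a_{j,i}(x_j)\,b_{j,i}(\overline{x_j}).
\end{equation}
Its \emph{length} is $r_1+\dots+r_d$. The \emph{slice rank} $\sr T$ is the least length of such an expression, and decompositions with length $\sr T$ are said to have \emph{minimal length}.
\end{definition}

As in \cite{Karam}, we always take $a_{j,1},\dots,a_{j,r_j}$ to be linearly independent for each $j$. This is automatic for minimal length, since a linear relation allows us to remove a summand. We call $W_j=\langle a_{j,1},\dots,a_{j,r_j}\rangle$, for $j\in[d]$, the \emph{subspaces} of the decomposition.

The slice rank comes from Tao's formulation \cite{Tao} of the arguments of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG}. Sawin and Tao \cite{ST} characterised it by the vanishing of a multilinear form on a product of subspaces. Gowers \cite{Gowers} proved that it is additive under direct sums, and along the way studied decompositions of the order-$3$ zero tensor.

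The theorem that concerns us is due to Karam \cite{Karam}. It bounds the number of choices for the functions $a_{j,i}$ in minimal-length decompositions, and describes the freedom left in the functions $b_{j,i}$. His proof of the bound has two stages. The first is a theorem on sunflowers of decompositions, obtained by induction on $d$ through successive rounds of splitting and regrouping terms. The second applies that theorem at every node of a tree of depth $\sr T$. We know of no other proof in the literature.

Our proof needs neither stage, and never compares two decompositions in order to obtain the bound. It rests on the observation that, for minimal length, $W_j$ is spanned by the contractions of $T$ against vectors orthogonal to the other subspaces $W_l$. A random vector is orthogonal to $W_l$ with probability $|\F|^{-r_l}$. Random contractions therefore find each tuple $(W_1,\dots,W_d)$ fairly often, so there cannot be many tuples.

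Two ingredients have precedents. Lampert \cite{Lampert} obtained the linear forms of a slice rank decomposition of a trilinear form by fixing variables, in order to compare the slice and analytic ranks; his decomposition need not have minimal length. Counting optimal solutions by showing that a random procedure outputs each of them is how Karger \cite{Karger} bounded the number of minimum cuts of a graph.

Some further notation will be useful. We put $a.u=\sum_x a(x)u(x)$, and write $W^\perp$ for the orthogonal of a subspace $W\subset\F^n$. Thus $\dim W^\perp=n-\dim W$ and $W^{\perp\perp}=W$. For vectors $u_l\in\F^{n_l}$ we put
\[
T[u_1,\dots,u_d]=\sum_x T(x)\,u_1(x_1)\cdots u_d(x_d).
\]
For $u=(u_l)_{l\ne j}$, the \emph{contraction} $T_j[u]\in\F^{n_j}$ is the vector defined by
\begin{equation}\label{contraction}
T_j[u].u_j=T[u_1,\dots,u_d]\quad\text{for all }u_j\in\F^{n_j}.
\end{equation}

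Section \ref{S:constructions} recalls why decompositions are not unique, and Section \ref{S:statements} states the results. The entire proof of the structure theorem is in Section \ref{S:structure}. Sections \ref{S:sunflowers} and \ref{S:fields}, which that proof does not use, treat sunflowers and arbitrary fields. Section \ref{S:questions} contains two questions.

\section{Constructions of different decompositions}\label{S:constructions}

The following constructions, both discussed in \cite[Section 2]{Karam}, explain the form of the structure theorem.

\begin{construction}\label{C:bases}
The diagonal tensor $1_{x_1=\dots=x_d}$ on $[k]^d$ has slice rank $k$ by \cite{Tao}. Every basis of $\F^k$ can serve as $(a_{1,1},\dots,a_{1,k})$ in a decomposition with $r_1=k$ and $r_2=\dots=r_d=0$. If $|\F|=q$, this gives $q^{k^2}\prod_{i=1}^k(1-q^{-i})\ge q^{k^2}/4$ choices of one-variable functions.
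\end{construction}

\begin{construction}\label{C:exchange}
In \eqref{decomposition}, take a set $J\subset[d]$ with $|J|\ge2$ and indices $i_j\in[r_j]$ for $j\in J$. Take also functions $c_j$, $j\in J$, of the variables outside $J$, with $\sum_{j\in J}c_j=0$. Adding $(\bigotimes_{l\in J\setminus\{j\}}a_{l,i_l})\otimes c_j$ to $b_{j,i_j}$ for each $j\in J$ leaves the sum \eqref{decomposition} unchanged. The number of such modifications is in general unbounded as $n_1,\dots,n_d$ grow.
\end{construction}

Here and below, the factors of a tensor product are placed according to their variables, and a function of no variables is a scalar.

\section{Statements of main results}\label{S:statements}

We first record the changes that repeated use of Construction \ref{C:exchange} can produce. This is \cite[Definition 3.1]{Karam}, with the indices grouped differently.

\begin{definition}\label{zero form}
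The decomposition \eqref{decomposition} is in \emph{zero form} if there are functions $c_{J,j,i_J}$ of the variables outside $J$, indexed by sets $J\subset[d]$ with $|J|\ge2$, elements $j\in J$ and tuples $i_J\in\prod_{l\in J}[r_l]$, such that
\begin{align}
b_{j,i}&=\sum_{J\ni j}\ \sum_{i_J:\,i_j=i}\Big(\bigotimes_{l\in J\setminus\{j\}}a_{l,i_l}\Big)\otimes c_{J,j,i_J}&&\text{for all }j\in[d],\ i\in[r_j],\label{zero one}\\
0&=\sum_{j\in J}c_{J,j,i_J}&&\text{for all }J,\ i_J.\label{zero two}
\end{align}
\end{definition}

Our main goal is the following structure theorem.

\begin{theorem}\label{main}
Let $d\ge3$ and $k\ge1$, and let $T$ be an order-$d$ tensor over $\F$ with slice rank $k$.
\begin{enumerate}
\item Suppose that $\F$ is finite with size $q$, and put
\[
N=\binom{k+d-1}{d-1}\Big(\frac q{q-1}\Big)^{(d-1)k}q^{k^2}.
\]
Then $N\le d^kq^{dk^2}$. Among the minimal-length decompositions of $T$, the tuple of subspaces $(W_1,\dots,W_d)$ takes at most $Nq^{-k^2/d}$ values, and the tuple $((r_j)_j,(a_{j,i})_{j,i})$ takes at most $N$ values.
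\item Over any field, if two decompositions of $T$, of any length, have the same one-variable functions $a_{j,i}$ and have $(d-1)$-variable functions $b^1_{j,i}$ and $b^2_{j,i}$, then $\sum_{j,i}a_{j,i}\otimes(b^2_{j,i}-b^1_{j,i})$ is in zero form.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 3.5]{Karam}, where the two bounds of the first item are $d^kq^{dk^2}$ and $d^kq^{2dk^2}$. By Construction \ref{C:bases}, the exponent $k^2$ in $N$ cannot be lowered.

Although we do not need the sunflower theorem \cite[Theorem 3.3]{Karam}, it too has a very short proof.

\begin{theorem}\label{sunflower}
Let $h>d\ge2$, and for each $j\in[d]$ let $A_j^0,A_j^1,\dots,A_j^h$ be subspaces of $\F^{n_j}$ in direct sum. Suppose that for each $\theta\in[h]$ the tensor $T$ has a decomposition with subspaces $A_j^0\oplus A_j^\theta$, $j\in[d]$. Then any bases of $A_1^0,\dots,A_d^0$ are the one-variable functions of a decomposition of $T$. In particular $\sr T\le\sum_j\dim A_j^0$.
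\end{theorem}

Finally, replacing random vectors by generic ones proves \cite[Conjecture 8.2]{Karam}.

\begin{theorem}\label{fields}
Let $d\ge3$ and $k\ge1$, and let $T$ be an order-$d$ tensor with slice rank $k$ over any field. For each $j\in[d]$, the functions $a_{j,i}$ from all minimal-length decompositions of $T$ together span a space with dimension at most $k^{d-1}$.
\end{theorem}

Example \ref{lower bound} shows that the exponent $d-1$ is optimal, so the linear bound asked for in \cite[Question 8.3]{Karam} fails. Kazhdan and Polishchuk \cite{KP} made a similar conjecture for homogeneous polynomials and proved it for cubics, for which Polishchuk and Wang \cite{PW} then obtained a quadratic bound.

\section{Proof of the structure theorem}\label{S:structure}

Say that a tuple of subspaces $(W_1,\dots,W_d)$ is a \emph{cover} of $T$ if $T[u_1,\dots,u_d]=0$ whenever $u_j\in W_j^\perp$ for every $j$. Call a cover \emph{minimal} if $\sum_j\dim W_j$ is as small as possible. The first lemma is the standard characterisation from \cite{ST}, which we prove for completeness.

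\begin{lemma}\label{covers}
For each $j\in[d]$ let $a_{j,1},\dots,a_{j,n_j}$ be a basis of $\F^{n_j}$ whose first $r_j$ elements span $W_j$. The following are equivalent.
\begin{enumerate}[(i)]
\item There are functions $b_{j,i}$ satisfying \eqref{decomposition}.
\item The tuple $(W_1,\dots,W_d)$ is a cover of $T$.
\item In the expansion of $T$ in the basis $(a_{1,t_1}\otimes\dots\otimes a_{d,t_d})_t$, every nonzero term has $t_j\le r_j$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given (i), each summand contributes to $T[u_1,\dots,u_d]$ a multiple of some $a_{j,i}.u_j$, whence (ii). If $(a^*_{j,s})_s$ is the basis dual to $(a_{j,s})_s$, then the coefficient indexed by $t$ in (iii) is $T[a^*_{1,t_1},\dots,a^*_{d,t_d}]$. Since $a^*_{j,s}\in W_j^\perp$ for $s>r_j$, (ii) implies (iii). Given (iii), assign each nonzero term to one of its factors $a_{j,t_j}$ with $t_j\le r_j$, and collect terms to obtain (i).
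\end{proof}

The minimal covers are thus exactly the tuples of subspaces of minimal-length decompositions. The next lemma is the key observation.

\begin{lemma}\label{span}
If $(W_1,\dots,W_d)$ is a minimal cover of $T$, then each $W_j$ is spanned by the contractions $T_j[u]$ with $u\in\prod_{l\ne j}W_l^\perp$.
\end{lemma}

\begin{proof}
Let $W$ be the span of these contractions. By \eqref{contraction}, replacing $W_j$ by a subspace $W'$ gives a cover if and only if $W'^\perp\subset W^\perp$, that is, $W\subset W'$. Taking $W'=W_j$ shows that $W\subset W_j$. Taking $W'=W$ and using minimality shows that $W=W_j$.
\end{proof}

We also use the multilinear case of the Schwartz--Zippel bound: over a field with size $q$, a nonzero multilinear form in $m$ vector variables is nonzero at a uniformly random point with probability at least $(1-1/q)^m$. To see this, choose the vectors one at a time. At each step, the choices that make the remaining form identically zero constitute a proper subspace.

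\begin{proof}[Proof of the first item of Theorem \ref{main}]
Fix nonnegative integers $r_1,\dots,r_d$ with sum $k$. For each $j\in[d]$ draw $r_j$ vectors $T_j[u]$, using for each draw a new independent uniform $u\in\prod_{l\ne j}\F^{n_l}$.

Let $(W_1,\dots,W_d)$ be a minimal cover with dimensions $r_1,\dots,r_d$, and let $H$ be a proper subspace of some $W_j$. We claim that a single draw satisfies
\begin{equation}\label{one draw}
\mathbb P\big(T_j[u]\in W_j\setminus H\big)\ge q^{-(k-r_j)}(1-1/q)^{d-1}.
\end{equation}
Indeed, $u$ lies in $U=\prod_{l\ne j}W_l^\perp$ with probability $q^{-(k-r_j)}$, and then $T_j[u]\in W_j$ by Lemma \ref{span}. Choose $v\in H^\perp\setminus W_j^\perp$. By the same lemma, the multilinear form $u\mapsto T_j[u].v$ is not identically zero on $U$. Conditionally on $u\in U$, it is therefore nonzero with probability at least $(1-1/q)^{d-1}$, and in that case $T_j[u]\notin H$.

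Apply \eqref{one draw} to each draw in turn, with $H$ the span of the earlier draws for the same $j$. The probability that for every $j$ the $r_j$ draws form a basis of $W_j$ is then at least
\[
p=q^{-(k^2-\sum_jr_j^2)}(1-1/q)^{(d-1)k}.
\]
For different covers these events are disjoint. Hence there are at most $1/p$ minimal covers with dimensions $r_1,\dots,r_d$.

Each such cover has at most $q^{\sum_jr_j^2}$ tuples of bases, we have $\sum_jr_j^2\ge k^2/d$, and there are $\binom{k+d-1}{d-1}$ choices of $(r_1,\dots,r_d)$. This gives both bounds. Finally, $\binom{k+d-1}{d-1}\le d^k$ and $q/(q-1)\le q$, so $N\le d^kq^{(d-1)k+k^2}\le d^kq^{dk^2}$.
\end{proof}

The second item follows from one comparison of coefficients.

\begin{proof}[Proof of the second item of Theorem \ref{main}]
Put $b_{j,i}=b^2_{j,i}-b^1_{j,i}$, so that $\sum_{j,i}a_{j,i}\otimes b_{j,i}=0$. Extend each family $a_{j,1},\dots,a_{j,r_j}$ to a basis $a_{j,1},\dots,a_{j,n_j}$. For $t\in\prod_l[n_l]$ let $J(t)=\{j:t_j\le r_j\}$, and for $j\in J(t)$ let $\beta_j(t)$ be the coefficient of $\bigotimes_{l\ne j}a_{l,t_l}$ in $b_{j,t_j}$. The coefficient of $\bigotimes_la_{l,t_l}$ in $\sum_{j,i}a_{j,i}\otimes b_{j,i}$ is
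\begin{equation}\label{coefficients}
\sum_{j\in J(t)}\beta_j(t)=0.
\end{equation}
For nonempty $J\subset[d]$, $j\in J$ and $i_J\in\prod_{l\in J}[r_l]$, define
\[
c_{J,j,i_J}=\sum_{t:\ J(t)=J,\ t_J=i_J}\beta_j(t)\bigotimes_{l\notin J}a_{l,t_l},
\]
where $t_J=(t_l)_{l\in J}$. Then \eqref{zero two} follows from \eqref{coefficients}; in particular $c_{J,j,i_J}=0$ when $|J|=1$, so these terms may be omitted. Identity \eqref{zero one} is the expansion of $b_{j,i}$ in the product basis, with its terms grouped according to $J(t)$ and $t_{J(t)}$.
\end{proof}

This completes the proof of Theorem \ref{main}. The last argument applies to any decomposition of the zero tensor, so it also proves \cite[Proposition 3.2]{Karam}.

\section{Proof of the theorem on sunflowers}\label{S:sunflowers}

\begin{proof}[Proof of Theorem \ref{sunflower}]
For each $j$ choose a basis of $\F^{n_j}$ containing the given basis of $A_j^0$ and bases of $A_j^1,\dots,A_j^h$. Expand $T$ in the product basis, and consider a nonzero term. By Lemma \ref{covers}, for each $\theta\in[h]$ there is some $j$ such that the $j$th factor of this term is one of the chosen basis vectors of $A_j^0$ or of $A_j^\theta$. As $h>d$, two values of $\theta$ share the same $j$, and then that factor is a basis vector of $A_j^0$. The implication from (iii) to (i) in Lemma \ref{covers} finishes the proof.
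\end{proof}

\section{Analogue over arbitrary fields}\label{S:fields}

The idea is that a generic $k$-dimensional subspace of $\F^{n_l}$ meets $W_l^\perp$ in dimension at least $k-r_l\ge r_j$. This leaves room for all the draws needed to recover $W_j$, whichever minimal cover we consider.

\begin{proof}[Proof of Theorem \ref{fields}]
Fix $j$. For each $l\ne j$ let $X_l$ be an $n_l\times k$ matrix of indeterminates, all distinct. Let $\K$ be the field of rational functions over $\F$ in these indeterminates, and extend $T_j$ multilinearly over $\K$. Let $E\subset\K^{n_j}$ be the $\K$-span of the $k^{d-1}$ vectors $T_j[u]$ in which each $u_l$ is a column of $X_l$. Vectors of $\F^{n_j}$ that are independent over $\F$ remain so over $\K$. It therefore suffices to show that $W_j\subset E$ for every minimal cover $(W_1,\dots,W_d)$.

Write $r_l=\dim W_l$. For $l\ne j$, let $A_l$ be a matrix whose rows form a basis of $W_l$, and let $B_l$ be a right inverse of $A_l$ over $\F$. Let $Y_l$ consist of the first $r_l$ columns of $X_l$, and let $z_{l,1},\dots,z_{l,r_j}$ be the next $r_j$ columns, which exist because $r_l+r_j\le k$. The polynomial $\det(A_lY_l)$ takes the value $1$ at $Y_l=B_l$, so we may define
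\[
u_{l,i}=z_{l,i}-Y_l(A_lY_l)^{-1}A_lz_{l,i},\qquad w_i=T_j[(u_{l,i})_{l\ne j}]\qquad(i\in[r_j]),
\]
with $u_{l,i}=z_{l,i}$ if $r_l=0$. Each $u_{l,i}$ lies in the column space of $X_l$, so $w_i\in E$. Moreover $A_lu_{l,i}=0$, so $u_{l,i}$ lies in the $\K$-span of $W_l^\perp$. By Lemma \ref{span}, $w_i$ lies in the $\K$-span of $W_j$.

The same lemma provides vectors $v_{l,i}\in W_l^\perp$ such that the contractions $T_j[(v_{l,i})_{l\ne j}]$, $i\in[r_j]$, form a basis of $W_j$. The substitution $Y_l=B_l$, $z_{l,i}=v_{l,i}$ turns the denominators $\det(A_lY_l)$ into $1$, and turns $w_1,\dots,w_{r_j}$ into this basis. Some $r_j\times r_j$ minor of $(w_1,\dots,w_{r_j})$ is thus nonzero. These vectors are hence a basis of the $\K$-span of $W_j$, and $W_j\subset E$.
\end{proof}

For the lower bound, regard the support of a tensor as the edge set of a $d$-partite hypergraph with vertex classes $[n_1],\dots,[n_d]$. By Lemma \ref{covers}, the indicator functions of any set of vertices meeting all edges are the one-variable functions of a decomposition. Sawin and Tao \cite[Proposition 4]{ST} proved that if the support is an antichain for the product of some total orders on the classes, then the slice rank equals the least size of such a set.

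The next example adapts the cubic $\sum_{i<j}x_ix_jy_{ij}$ suggested in \cite{KP}. It is made multilinear by splitting each $x_i$ into copies, as one does when constructing critical graphs for the vertex cover number.

\begin{example}\label{lower bound}
For $d\ge3$, $m\ge d-1$ and any field, there is an order-$d$ tensor with slice rank $(d-1)(m-1)+1$ whose minimal-length decompositions involve at least $\binom m{d-1}$ linearly independent functions $a_{d,i}$.
\end{example}

\begin{proof}
Put $e=d-1$. Place vertices $x_{j,1},\dots,x_{j,m}$ in class $j$ for each $j\in[e]$. In class $d$ place vertices $y_{i,s}$ for $i\in[m]$, $s\in[e-1]$, and vertices $z_I$ for the $e$-element subsets $I$ of $[m]$. For each $I=\{i_1<\dots<i_e\}$ take the edge $\{x_{1,i_1},\dots,x_{e,i_e},z_I\}$. For each $(j,i,s)$ take an edge consisting of $x_{j,i}$, $y_{i,s}$ and a new vertex in each of the other $d-2$ classes. Let $T$ be the indicator function of the edges.

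In each edge, mark either $z_I$ or one of its new vertices; the marked vertex lies in no other edge. Give the unmarked vertices real weights that are linearly independent over $\mathbb Q$, and weight the marked ones so that every edge has total weight zero. All weights are then distinct, since an edge is determined by its unmarked vertices. Ordering each class by weight makes the support an antichain.

Let $C$ be a smallest set of vertices meeting all edges. We may replace any new vertex in $C$ by the vertex $x_{j,i}$ of its edge. For each $i$, the set $C$ then contains all $e$ vertices $x_{j,i}$ or all $e-1$ vertices $y_{i,s}$. Let $S$ be the set of $i$ for which $C$ contains no $x_{j,i}$. Among the vertices $x_{j,i},y_{i,s}$, the set $C$ has $e-1$ if $i\in S$ and at least $e$ otherwise. It also contains $z_I$ for every $I\subset S$. As $\binom{|S|}e\ge|S|-e+1$, we obtain
\[
|C|\ge em-|S|+\binom{|S|}e\ge em-e+1.
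\]
For every $I$, the set consisting of $z_I$, the $x_{j,i}$ with $i\notin I$ and the $y_{i,s}$ with $i\in I$ meets all edges, and has size $1+e(m-e)+e(e-1)=em-e+1$. So this number is $\sr T$, and the indicator function of each $z_I$ occurs in a minimal-length decomposition.
\end{proof}

\section{Open questions}\label{S:questions}

Theorem \ref{main} has the correct leading exponent for the number of choices of one-variable functions. For the subspaces it gives $q^{(1-1/d)k^2+O_d(k)}$, whereas \cite[Example 3.6]{Karam} has at least a constant times $q^{k^2/4}$ of them when $d\ge4$ and $k$ is even.

\begin{question}
Does every order-$d$ tensor with slice rank $k$ over a field with size $q$ have at most $q^{k^2/4+O_d(k)}$ minimal covers?
\end{question}

The proof of Lemma \ref{span} uses that the condition of being a cover is linear in each $W_j^\perp$ once the others are fixed. This has no direct counterpart for subspaces on which a polynomial vanishes.

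\begin{question}
Can the proof of Theorem \ref{fields} be adapted to homogeneous polynomials, so as to give \cite[Conjecture B]{KP} in every degree?
\end{question}

\end{document}
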